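\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OPT}{\textsc{Opt}}
\newcommand{\brickpack}{\textsc{BrickPack}}
\newcommand{\case}[2]{\medskip\noindent\textbf{Case (#1)} [\emph{#2}]}
\newcommand{\step}[1]{\medskip\noindent\emph{#1.}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Online Packing of Convex Bodies:\\ A Dimension-Free Potato-Sack Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the potato-sack problem of Auerbach, Banach, Mazur, and Ulam (Problem~10.1 of the Scottish Book).
It asks for the smallest cube that can hold any collection of convex bodies of diameter at most $a$ and total volume at most $b$, when the bodies may be translated and rotated.
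In $\R^d$, the known packings use side length $O(a+d\,b^{1/d})$, while the known lower bound is $\Omega(a+b^{1/d})$.

We show that side length $a+Cb^{1/d}$ suffices, where $C$ is an absolute constant.
This determines the answer to within a constant factor in all dimensions at once, and the packing is found online.

More precisely, for bodies of diameter at most $1$ and a cube of any side length $s\geq 1$, the total volume that can always be packed is $\bigl(\Theta(s-1+1/\sqrt d)\bigr)^d$, both online and offline.
For the unit cube this is $(\Theta(1/\sqrt d))^d$, where $(\Omega(1/d))^d$ was known.

The method extends to every convex sack that contains a ball of radius $Ca$.
It also yields an online algorithm for minimizing the diameter of a packing whose competitive ratio does not depend on $d$.
\end{abstract}

\section{Introduction}

Whether one loads a ship, fills the chamber of a 3D printer, or bags potatoes, the task is to fit irregular objects into little space.
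Frequently the objects turn up one at a time and cannot be moved once they are put down.
The packing is then called \emph{online}, and it is called \emph{offline} if the whole collection can be inspected first.

An early mathematical question of this kind is Problem~10.1 of the Scottish Book~\cite{scottish}, entered by Auerbach, Banach, Mazur, and Ulam.
They state that convex bodies of diameter at most $a$ and total volume at most $b$ always fit in a cube whose size depends only on $a$ and $b$.
They conclude that a kilogram of potatoes fits in a finite sack, and they ask for the size of the cube as a function of $a$ and $b$.
Kosi\'nski~\cite{kosinski} proved the statement in every dimension $d$, and Lassak and Zhang~\cite{lassakzhang} proved that it holds online.
The estimates have been improved several times, but to our knowledge the upper and lower bounds on the side length have remained a factor of order $d$ apart, even offline.

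In this paper, we determine the function up to a factor that is independent of $a$, $b$, and $d$, and we do so with an online algorithm.

\paragraph*{Sacks and critical volumes}
A \emph{convex body} is a compact convex subset of $\R^d$ with non-empty interior, and $|K|$ denotes the volume of $K$.
To \emph{pack} a finite or infinite stream of bodies in a set, the \emph{sack}, is to move each body into the sack by a rigid motion so that the interiors are pairwise disjoint.
An online algorithm must fix each motion before it sees the next body.
We put no limit on its running time.

Let $F_d(a,b)$ be the infimum of all $s$ such that every stream of convex bodies of diameter at most $a$ and total volume at most $b$ can be packed in $[0,s]^d$.
This is the function from the Scottish Book, measured by the side of the cube.
It is convenient to also use the inverse function.
The \emph{critical volume} $V_d(s)$ is the supremum of all $b$ such that every stream of convex bodies of diameter at most $1$ and total volume at most $b$ can be packed in $[0,s]^d$.
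Throughout, an \emph{absolute} constant, and any constant hidden in $O$, $\Omega$, or $\Theta$, is independent of the dimension.

\paragraph*{Results and structure of the paper}
Our main result is that for all $d\geq 1$ and $s\geq 1$,
\[
V_d(s)^{1/d}=\Theta\Bigl(s-1+\frac 1{\sqrt d}\Bigr),
\]
and that an online algorithm attains this bound (Theorem~\ref{thm:main}).
It follows that for $d\geq 2$,
\[
\tfrac 13\bigl(a+b^{1/d}\bigr)\leq F_d(a,b)\leq a+O\bigl(b^{1/d}\bigr).
\]
The coefficient of $a$ in the upper bound is asymptotically exact, since $F_d(a,b)\geq a\sqrt{1-1/d}$ for all $b>0$.

Our starting point is the analysis that Abrahamsen and Beretta~\cite{AB} gave of packing rectangles in \emph{bricks}.
Their algorithm obtains space by repeatedly halving bricks, and a brick ends up dense, sparse, or empty.
The area of the pieces pays for the dense bricks.
There is at most one sparse and one empty brick of each size, so the remaining waste is a geometric series.
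In Section~\ref{sec:bricks}, we carry this accounting over to any dimension and to bricks of infinitely many shapes.
The geometric series then becomes Euler's product for integer partitions.
Our pieces are not boxes but scattered sets of grid cells, which may interlock and may stick out of their brick.

In Section~\ref{sec:bodies}, we apply this to convex bodies.
We begin with the obstructions in Section~\ref{sec:lower}.
In Section~\ref{sec:normal}, we use a theorem of Pisier to rotate a body so that it meets only $2^{O(d)}$ cells of a grid whose cells have about the volume of the body.
In Section~\ref{sec:roomy}, we deduce that any convex sack with inradius at least $Ca$ can be filled online to density $C^{-d}$, for an absolute constant $C$.
The unit cube, in which a body may have no room to move in most directions, is treated in Section~\ref{sec:unit}.
We combine the bounds in Section~\ref{sec:together}.
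In Section~\ref{sec:diameter}, we drop the sack and give an $O(1)$-competitive algorithm for minimizing the diameter of the packing.
Table~\ref{table:res} lists the results.

We do not find the exact value of $F_d(a,b)$, and our absolute constants are very large.
In a fixed small dimension such as $d=3$, the earlier estimates remain the better ones.
What we settle is the order of the function, including its dependence on $d$.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Quantity} & \textbf{Known before} & \textbf{Lower bound} & \textbf{Upper bound}\\ \hline
$F_d(a,b)$ & $O(a+d\,b^{1/d})$ & $(a+b^{1/d})/3$, Sec.~\ref{sec:together} & $a+O(b^{1/d})$, Sec.~\ref{sec:together}\\ \hline
$V_d(1)^{1/d}$ & $\Omega(1/d)$ & $\Omega(1/\sqrt d)$, Sec.~\ref{sec:unit} & $5/\sqrt d$, Sec.~\ref{sec:lower}\\ \hline
$V_d(s)^{1/d}$ & $\Omega(s/d)$ & $\Omega(s-1+1/\sqrt d)$, Sec.~\ref{sec:together} & $5(s-1+1/\sqrt d)$, Sec.~\ref{sec:lower}\\ \hline
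\end{tabular}
\caption{Bounds for $d\geq 2$ and $s\geq 1$. Our packings are online, and the obstructions hold offline.}
\label{table:res}
\end{table}

\paragraph*{Related work}
Kosi\'nski's estimate was sharpened by Moon and Moser~\cite{moonmoser} and by Groemer~\cite{groemer}, and the online estimate by Lassak~\cite{lassak}.
The strongest online result for the unit cube that we know is due to Januszewski and Zielonka~\cite{JZ}.
They pack any stream of boxes with edges at most $1$ and total volume at most $(3-2\sqrt 2)3^{-d}$.
All of these works reach convex bodies in the same way: a body is replaced by an enclosing box of at most $d!$ times its volume.
This gives the second column of Table~\ref{table:res}.
No method that packs enclosing boxes can give the right order, because a ball fills only a fraction $(O(1/\sqrt d))^d$ of any box around it.

More is known when the pieces are cubes.
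Meir and Moser~\cite{meirmoser} showed that the critical volume for packing them in the unit cube is $2^{1-d}$.
Januszewski and Lassak~\cite{JL} introduced bricks to show that this is attained online for $d\geq 5$.
The planar case was studied by Fekete and Hoffmann~\cite{FH} and by Brubach~\cite{brubach}.
For online bin packing of $d$-dimensional boxes, see Epstein and van Stee~\cite{EvS}.

Rotations cannot be dispensed with.
Alt, Cheong, Park, and Scharf~\cite{ACPS} proved that no cube holds every finite set of unit disks in $\R^3$ by translation.
Aamand, Abrahamsen, Beretta, and Kleist~\cite{AABK} proved that online translational packing of convex polygons has no positive critical density.
See~\cite{AABKKT} for recent algorithms in the translational setting.

We borrow several further ideas.
Keeping one spare half of each size is the buddy system of Knowlton~\cite{knowlton}, and sorting and rounding the edges of boxes is standard in the works on the potato sack cited above.
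Counting forbidden translations is the classical way to find packings of density $2^{-O(d)}$; see Rogers~\cite{rogers}.
That every convex body behaves like an ellipsoid with respect to covering numbers is due to Milman~\cite{milman}, and we use the refinement of Pisier~\cite{pisier}.

\section{Packing with bricks}\label{sec:bricks}

This section is purely combinatorial, and pieces are only translated.
We fix integers $k\geq 1$, $m\geq 0$, and $N\geq 1$, and work in $\R^k$.

\subsection{Bricks, pieces, and bins}

A \emph{shape} is a vector $\mu\in\Z^k$ with $0\leq\mu_1\leq\dots\leq\mu_k$, and we write $|\mu|:=\mu_1+\dots+\mu_k$.
A \emph{$\mu$-brick} is a set of the form
\[
\prod_{i=1}^k\bigl[z_i2^{-\mu_i},(z_i+1)2^{-\mu_i}\bigr),\qquad z\in\Z^k.
\]
The $\mu$-bricks tile $\R^k$, and each has volume $2^{-|\mu|}$.

\begin{lemma}\label{lem:euler}
The sum of $2^{-|\mu|}$ over all shapes $\mu$ is at most $4$.
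\end{lemma}

\begin{proof}
Put $\mu_0:=0$.
A shape corresponds to an arbitrary choice of non-negative integers $\delta_i=\mu_i-\mu_{i-1}$, and $|\mu|=\sum_i(k-i+1)\delta_i$.
The sum therefore equals $\prod_{j=1}^k(1-2^{-j})^{-1}$.
The first factor is $2$, and $\prod_{j\geq 2}(1-2^{-j})\geq 1-\sum_{j\geq 2}2^{-j}=1/2$.
\end{proof}

A set $P\subset\R^k$ is an \emph{$(m,N)$-piece of shape $\mu$} if
\begin{itemize}
\item $P$ meets at most $N$ of the $\mu$-bricks, and
\item $|x_i|<2^{m-\mu_i}$ for all $x\in P$ and all $i$.
\end{itemize}
The shape is given together with the piece, and the \emph{weight} of $P$ is $2^{-|\mu|}$.

A \emph{bin} is a copy of $\R^k$, and its \emph{core} is $[0,1)^k$.
To put $P$ in a bin is to choose a vector $v$ in the core such that $P+v$ is disjoint from the pieces already there.
Note that $P+v$ need not be contained in the core.

\subsection{The algorithm}

We now describe the online algorithm \brickpack.

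\paragraph*{Obtaining a brick}
For a shape $\lambda\neq 0$, let $\lambda^-$ be the result of subtracting $1$ from the first non-zero entry.
This is again a shape, and a $\lambda^-$-brick is the union of two $\lambda$-bricks.
The algorithm keeps a pool of \emph{empty} bricks, which holds nothing at the start.
It obtains a $\lambda$-brick as follows.
If the pool holds one, that brick is taken out.
If not, and $\lambda=0$, it opens a new bin and takes the core.
Otherwise it obtains a $\lambda^-$-brick recursively, takes one half, and puts the other half in the pool.

\paragraph*{Placing a piece}
For a shape $\mu$, define the shape $\hat\mu$ by $\hat\mu_i:=\max\{0,\mu_i-m-2\}$.
Pieces of shape $\mu$ are assigned to $\hat\mu$-bricks reserved for that shape, which we call \emph{containers}.
Let $D=\prod_i[\alpha_i,\alpha_i+\ell_i)$ be such a container.
A vector $v\in D$ is \emph{admissible} if every $v_i$ is a multiple of $2^{-\mu_i}$, and
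\[
\alpha_i+\ell_i/4\leq v_i<\alpha_i+3\ell_i/4\qquad\text{whenever }\hat\mu_i>0.
\]
If $\hat\mu_i>0$, then $\ell_i/4=2^{m-\mu_i}$, so this condition keeps half of the possible values of $v_i$.
Hence $D$ has at least $2^{-k}2^{|\mu|}|D|$ admissible vectors.
An admissible vector $v$ is \emph{free} for a piece $P$ if no $\mu$-brick meets both $P+v$ and a piece placed earlier in $D$.

For each shape $\mu$, at most one container is in use, and we call it \emph{sparse}.
Suppose a piece $P$ of shape $\mu$ arrives.
If the sparse container for $\mu$ has a free vector $v$, we place $P+v$.
Otherwise that container, if there is one, is declared \emph{dense} and is never used again.
We then obtain a new $\hat\mu$-brick, make it the sparse container for $\mu$, and place $P$ with any of its admissible vectors.

\begin{theorem}\label{thm:bricks}
The algorithm \brickpack\ puts any stream of $(m,N)$-pieces of total weight $w$ in at most
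$2^{k+m+5}+2^kN^2w$ bins.
\end{theorem}

\begin{proof}
We first check that pieces in the same bin are disjoint.
Within one container this holds because we use free vectors.
Two different containers in the bin are disjoint boxes, so their sides are disjoint in some coordinate $i$.
Neither of these two sides is all of $[0,1)$, so both containers have $\hat\mu_i>0$.
In such a coordinate, a piece extends less than $2^{m-\mu_i}=\ell_i/4$ from its vector $v$, and hence stays within the side of its container.
Coordinate $i$ thus separates the pieces of the two containers.

At any time, the cores of the open bins are partitioned into empty bricks, sparse containers, and dense containers.
The number of bins is the total volume of these three kinds.

\step{Empty bricks}
A $\lambda$-brick enters the pool only when the pool holds none, so there is at most one of each shape.
By Lemma~\ref{lem:euler}, their total volume is at most $4$.

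\step{Sparse containers}
Fix a shape $\lambda$ with $z$ zero entries, and consider the shapes $\mu$ with $\hat\mu=\lambda$.
Their last $k-z$ entries are determined, and the first $z$ form a non-decreasing sequence in $\{0,\dots,m+2\}$.
So there are $\binom{z+m+2}{z}\leq 2^{k+m+2}$ of them, and each has at most one sparse container.
By Lemma~\ref{lem:euler}, the sparse containers have total volume at most $2^{k+m+4}$.

\step{Dense containers}
Suppose $D$ holds $p$ pieces of shape $\mu$ and was declared dense when $P$ arrived.
Translation by an admissible vector permutes the $\mu$-bricks, so the pieces in $D$ meet at most $pN$ of them.
An admissible vector that is not free moves one of the at most $N$ bricks met by $P$ onto one of these.
There are at most $pN^2$ such vectors.
As no vector was free, $pN^2\geq 2^{-k}2^{|\mu|}|D|$, that is, $|D|\leq 2^kN^2\cdot p2^{-|\mu|}$.
Summing over $D$ shows that the dense containers have total volume at most $2^kN^2w$.
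\end{proof}

\section{Packing convex bodies}\label{sec:bodies}

Let $B$ be the Euclidean unit ball of $\R^d$ and let $\omega_d:=|B|$.
We will use that
\begin{equation}\label{eq:ball}
\bigl(2/\sqrt d\bigr)^d\leq\omega_d\leq\bigl(4.2/\sqrt d\bigr)^d.
\end{equation}
The first inequality comes from the inscribed cube.
The second follows from $\omega_d=\pi^{d/2}/\Gamma(d/2+1)\leq(2\pi e/d)^{d/2}$.

\subsection{Lower bounds on the size of the sack}\label{sec:lower}

\begin{lemma}\label{lem:balls}
For every $s\geq 1$, there is a set of balls of diameter $1$ and total volume at most $\bigl(5(s-1+1/\sqrt d)\bigr)^d$ that cannot be packed in $[0,s]^d$.
\end{lemma}

\begin{proof}
Put $\tau:=s-1+1/\sqrt d$.
The center of a packed ball lies in $[1/2,s-1/2]^d$.
Hence all packed balls lie in one ball of radius $((s-1)\sqrt d+1)/2=\tau\sqrt d/2$, whose volume $U$ is at most $(2.1\tau)^d$ by~\eqref{eq:ball}.
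Take the least number of balls whose total volume exceeds $U$.
They cannot be packed.
One ball has volume at most $U$, so their total volume is at most $2U\leq(5\tau)^d$.
\end{proof}

\begin{lemma}\label{lem:disk}
For $d\geq 2$ and all $a,b>0$, we have $F_d(a,b)\geq a\sqrt{1-1/d}$.
\end{lemma}

\begin{proof}
A low cone over a $(d-1)$-dimensional ball of diameter $a$ has diameter $a$ and arbitrarily small volume.
If the base has unit normal $u$, its width in coordinate $i$ is $a\sqrt{1-u_i^2}$, and $u_i^2\leq 1/d$ for some $i$.
\end{proof}

\subsection{A normal position}\label{sec:normal}

We need two results from convex geometry.
The first is the inequality of Rogers and Shephard~\cite{RS}, which says that $|K-K|\leq\binom{2d}{d}|K|\leq 4^d|K|$ for every convex body $K\subset\R^d$.
For the second, let $\mathcal N(X,Y)$ be the least number of translates of $Y$ that cover $X$.

\begin{theorem}[Pisier~\cite{pisier}; see also~{\cite[Chapter~7]{pisierbook}}]\label{thm:pisier}
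There is an absolute constant $c_0\geq 1$ such that for every origin-symmetric convex body $L\subset\R^d$, there is an origin-symmetric ellipsoid $E$ with
\[
\max\{\mathcal N(L,tE),\,\mathcal N(E,tL)\}\leq e^{c_0d/t}\qquad\text{for all }t\geq 1.
\]
\end{theorem}

Pisier proves this with $t^\alpha$ in place of $t$ for any $\alpha<2$, and we need only $\alpha=1$.
Taking $t=1$ shows that $|E|\leq e^{c_0d}|L|$.

From now on, $\theta:=2^{-11}$.
The next lemma fixes the orientation of a body, and it depends on that body alone.

\begin{lemma}\label{lem:normal}
There is an absolute constant $\gamma\in\mathbb N$ such that every convex body of diameter at most $1$ can be moved by a rigid motion to a body $K$ of the following kind.
There are an integer $g\in\{0,\dots,d\}$ and powers of two $1\geq r_1\geq\dots\geq r_d$, with $r_i=1$ for $i\leq g$, such that for the ellipsoid $R:=\{x:\sum_ix_i^2/r_i^2\leq 1\}$,
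\begin{enumerate}
\item[(a)] $r_1\cdots r_d\leq(\gamma\sqrt d)^d|K|$,
\item[(b)] $\mathcal N(K,3R)\leq\gamma^d$,
\item[(c)] every $x\in K$ has $|x_i|<\gamma dr_i$ for all $i$, and $|x_i|<\theta$ for all $i>g$,
\item[(d)] $K\subset[-1/2,1/2]^d\cap\frac 32B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translate the body $K$ so that it contains the origin, and put $L:=K-K$.
Then $K\subset L\subset B$.
We will choose a new orthonormal basis and then make one more translation.

\step{An ellipsoid with dyadic axes}
Let $E$ be the ellipsoid that Theorem~\ref{thm:pisier} gives for $L$, with semi-axes $e_1,\dots,e_d$.
Let $\rho_i$ be the smallest power of two that is at least $\min\{1,e_i\}$.
Let $Q$ be the ellipsoid with semi-axes $\rho_i$ in the same directions.
Since $\rho_i\leq 2e_i$, we get from~\eqref{eq:ball} and the Rogers--Shephard inequality that
\begin{equation}\label{eq:rho}
\rho_1\cdots\rho_d\leq 2^d|E|/\omega_d\leq d^{d/2}|E|\leq\bigl(4e^{c_0}\sqrt d\bigr)^d|K|.
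\end{equation}

Let $t\geq 1$.
In coordinates along the axes of $E$, a point $x\in tE\cap B$ satisfies
\[
\sum_i x_i^2/\rho_i^2\leq\sum_i x_i^2/e_i^2+\sum_i x_i^2\leq 2t^2.
\]
If two points of $L$ lie in the same translate of $tE$, their difference therefore lies in $2(tE\cap B)\subset 3tQ$.
It follows that
\begin{equation}\label{eq:cover}
\mathcal N(L,3tQ)\leq e^{c_0d/t}\qquad\text{for all }t\geq 1.
\end{equation}
For $t=2c_0d$, the right-hand side is less than $2$, so one translate covers $L$.
As $L$ and $Q$ are symmetric and convex, this gives
\begin{equation}\label{eq:contain}
L\subset 6c_0d\,Q.
\end{equation}

\step{Wide and narrow directions}
For $j\geq 0$, let $H_j$ be the span of the axes with $\rho_i=2^{-j}$.
Call a unit vector $u$ \emph{narrow} if the width of $K$ in direction $u$, which is $\max_{y\in L}\langle y,u\rangle$, is less than $\theta$.
In each $H_j$, choose a maximal orthonormal set of narrow vectors.
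Let $G_j$ be the orthogonal complement of this set within $H_j$, and let $g_j:=\dim G_j$.
We claim that
\begin{equation}\label{eq:gj}
g_j\leq 9c_0d\,2^{-j}/\theta.
\end{equation}

Put $t:=\theta2^j/6$.
If $t<1$, the claim follows from $g_j\leq d$, so assume $t\geq 1$.
No unit vector of $G_j$ is narrow, so the projection of $L$ on $G_j$ contains a ball of radius $\theta$.
The projection of $3tQ$ on $G_j$ is a ball of radius $3t2^{-j}=\theta/2$.
By~\eqref{eq:cover} and a comparison of volumes in $G_j$, we have $2^{g_j}\leq e^{c_0d/t}$.
This implies~\eqref{eq:gj}, since $6/\ln 2<9$.

Let $G:=\bigoplus_jG_j$ and $g:=\dim G$.
The chosen narrow vectors, in order of increasing $j$, become the last $d-g$ basis vectors, and a vector from $H_j$ gets $r_i:=2^{-j}$.
The first $g$ basis vectors will be an orthonormal basis of $G$, and they get $r_i:=1$.
The ellipsoid $R$ does not depend on which basis of $G$ we choose.
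It arises from $Q$ by stretching each $G_j$ by the factor $2^j$, so $Q\subset R$.
By~\eqref{eq:gj} and $\sum_jj2^{-j}=2$,
\[
r_1\cdots r_d=2^{\sum_jjg_j}\rho_1\cdots\rho_d\leq 2^{18c_0d/\theta}\rho_1\cdots\rho_d.
\]
Let $\gamma$ be an integer that is at least $4e^{c_0}2^{18c_0/\theta}$.
Then~(a) follows from~\eqref{eq:rho}, and~(b) follows from~\eqref{eq:cover} with $t=1$.
For $i>g$, property~(c) follows from $K\subset L$, from~\eqref{eq:contain}, and from the definition of narrow vectors.

\step{Centering}
Suppose $g\geq 1$, and let $\varphi(u)$ be the midpoint of the interval $\{\langle x,u\rangle:x\in K\}$.
The function $\varphi$ is continuous and odd, so it has a zero on the unit sphere of every subspace of dimension at least $2$.
We can thus choose an orthonormal basis $u_1,\dots,u_g$ of $G$, one vector at a time, with $\varphi(u_i)=0$ for $i<g$.
Now translate $K$ by $-\varphi(u_g)u_g$.
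This vector has length at most $1/2$, because $K$ contains the origin and has diameter at most $1$.
The translation does not affect~(a), (b), or the last $d-g$ coordinates.
Afterwards $|x_i|\leq 1/2$ for all $x\in K$ and $i\leq g$, which completes~(c).
Property~(d) now holds, and it holds without any translation if $g=0$.

Reversing a basis vector preserves all four properties, so the change of basis can be taken to be a rotation.
\end{proof}

We say that such a body $K$ is in \emph{normal position}.

\subsection{Algorithms for roomy sacks}\label{sec:roomy}

We first pack the bodies in copies of the set
\[
Z:=\Bigl[-\frac 12,\frac 12+\frac 1{\sqrt d}\Bigr]^d\cap\frac 52B.
\]
This set lies both in a cube of side little more than $1$ and in a ball of constant radius, and we will use both facts.

\begin{lemma}\label{lem:copies}
There is an absolute constant $A\geq 1$ such that any stream of convex bodies of diameter at most $1$ and total volume at most $b$ can be packed online in at most $A^d(1+d^{d/2}b)$ copies of $Z$.
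\end{lemma}

\begin{proof}
Bring each body $K$ into normal position, and put $P:=\sqrt d\,K$ and $\mu_i:=-\log_2r_i$.
Then $\mu$ is a shape, and the $\mu$-bricks have side lengths $r_1,\dots,r_d$.

The box $\prod_i[-r_i,r_i]$ is contained in $\sqrt d\,R$.
A $\mu$-brick that meets a translate of $3\sqrt d\,R$ therefore lies in the concentric translate of $4\sqrt d\,R$.
By~\eqref{eq:ball}, there are at most $(4\sqrt d)^d\omega_d\leq 17^d$ such bricks.
By~(b) and~(c), the set $P$ is thus an $(m,N)$-piece of shape $\mu$, where
\[
m:=\lceil\log_2(\gamma d^{3/2})\rceil,\qquad N:=(17\gamma)^d.
\]
By~(a), the total weight of the pieces is at most $(\gamma\sqrt d)^db$.

We run \brickpack\ with $k=d$.
As $2^m\leq 2\gamma d^{3/2}\leq 2\gamma2^d$, Theorem~\ref{thm:bricks} shows that the number of bins is at most
\[
(256\gamma)^d+(578\gamma^3)^dd^{d/2}b.
\]
We put $A:=578\gamma^3$.
After scaling back, each body has been translated by a vector in $[0,1/\sqrt d)^d\subset B$, so by~(d) it lies in $Z$.
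\end{proof}

\begin{lemma}\label{lem:omega}
Let $X\subset\R^d$ be compact with $|X|\geq(21A)^d(d^{-d/2}+b)$.
Then any stream of convex bodies of diameter at most $1$ and total volume at most $b$ can be packed online in $X+Z$.
\end{lemma}

\begin{proof}
Choose in advance a maximal set of points of $X$ with pairwise distances greater than $5$.
The balls of radius $5$ around them cover $X$.
By~\eqref{eq:ball}, the number of points is at least
\[
\frac{|X|}{5^d\omega_d}\geq\Bigl(\frac{\sqrt d}{21}\Bigr)^d|X|\geq A^d(1+d^{d/2}b).
\]
The translates of $Z$ by these points are disjoint, and we use them as the copies in Lemma~\ref{lem:copies}.
\end{proof}

\begin{theorem}\label{thm:anysack}
There is an absolute constant $C_1$ such that the following holds.
If a convex body $W\subset\R^d$ contains a ball of radius $C_1a$, then any stream of convex bodies of diameter at most $a$ and total volume at most $|W|/C_1^d$ can be packed online in $W$.
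\end{theorem}

\begin{proof}
Put $C_1:=84A$.
We may assume that $a=1$ and that the ball is centered at the origin.
Let $X:=W/2$, so that $X+Z\subset W/2+\frac 52B\subset W$.
Both $b:=|W|/C_1^d$ and, by~\eqref{eq:ball}, $d^{-d/2}$ are at most $|W|/C_1^d$.
Hence $(21A)^d(d^{-d/2}+b)\leq 2|W|/4^d\leq|X|$, and Lemma~\ref{lem:omega} applies.
\end{proof}

\subsection{An algorithm for the unit cube}\label{sec:unit}

The set $Z$ does not fit in the unit cube, and a body may span that cube in many coordinates.
We therefore give up moving a body in its first $g$ coordinates, and separate the bodies using the remaining ones.

\begin{theorem}\label{thm:unit}
There is an absolute constant $c_1>0$ such that any stream of convex bodies of diameter at most $1$ and total volume at most $(c_1/\sqrt d)^d$ can be packed online in $[0,1]^d$.
\end{theorem}

\begin{proof}
Bring each body into normal position.
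By~(a), the sum of $r_1\cdots r_d$ over all bodies is at most $(\gamma c_1)^d$.
We will have $\gamma c_1<1$, so no body has $g=d$.
For $k\in\{1,\dots,d\}$, let \emph{group $k$} consist of the bodies with $d-g=k$.

Group $k$ is packed in the region
\[
[0,1]^{d-k}\times(1/2,1)\times(0,1/2)^{k-1}.
\]
For $k<k'$, the regions of the two groups are separated in coordinate $d-k+1$.
In the first $d-k$ coordinates we translate each body by $1/2$, which by~(d) puts it within $[0,1]$.
It remains to place the projections on the last $k$ coordinates disjointly in an open $k$-dimensional cube of side $1/2$.

Fix $k$.
For a body in group $k$, let $P$ be its projection scaled by $1/\theta$, and put $\mu_i:=-\log_2r_{d-k+i}$ for $i=1,\dots,k$.
Then $\mu$ is a shape and $2^{-|\mu|}=r_1\cdots r_d$.
Put $m:=\lceil\log_2(\gamma d/\theta)\rceil$.
By~(c), every $x\in P$ satisfies
\begin{equation}\label{eq:extent}
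|x_i|<\min\{1,2^{m-\mu_i}\}.
\end{equation}
Each group gets its own run of \brickpack, with parameters that depend on $k$.

\case{1}{$k\geq m$}
By~(b), the set $P$ is covered by $\gamma^d$ boxes with side lengths $(6/\theta)2^{-\mu_i}$.
Each of them meets at most $(7/\theta)^k$ of the $\mu$-bricks.
So $P$ is an $(m,N)$-piece of shape $\mu$ with $N:=(7\gamma/\theta)^d$.
By Theorem~\ref{thm:bricks}, the number of bins is at most
\[
2^{2k+5}+\bigl(2(7\gamma/\theta)^2\gamma c_1\bigr)^d.
\]

\case{2}{$k<m$}
Define the shape $\nu$ by $\nu_i:=\max\{0,\mu_i-m\}$.
By~\eqref{eq:extent}, we have $|x_i|<2^{-\nu_i}$ on $P$, so $P$ is a $(0,2^k)$-piece of shape $\nu$.
Its weight is at most $2^{mk}2^{-|\mu|}\leq 2^{m^2}2^{-|\mu|}$.
Since $m=O(1+\log d)$, there is an absolute constant $\gamma'$ with $m^2\leq\gamma'd$.
By Theorem~\ref{thm:bricks}, the number of bins is at most
\[
2^{k+5}+\bigl(8\cdot2^{\gamma'}\gamma c_1\bigr)^d.
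\]

\medskip
We choose the absolute constant $c_1$ so that the last term is at most $1$ in both cases.
Then $\gamma c_1<1$, and group $k$ uses at most $2^{2k+5}+1\leq 256^k$ bins.
By~\eqref{eq:extent}, the pieces in a bin lie in $(-1,2)^k$.
After scaling back, they fit in an open cube of side $4\theta=2^{-9}$.
An open cube of side $1/2$ contains $256^k$ disjoint such cubes, one for each bin.
\end{proof}

\subsection{The size of the sack}\label{sec:together}

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that for all $d\geq 1$ and $s\geq 1$,
\[
c\Bigl(s-1+\frac 1{\sqrt d}\Bigr)\leq V_d(s)^{1/d}\leq 5\Bigl(s-1+\frac 1{\sqrt d}\Bigr).
\]
Moreover, any stream of convex bodies of diameter at most $1$ and total volume at most $\bigl(c(s-1+1/\sqrt d)\bigr)^d$ can be packed online in $[0,s]^d$.
\end{theorem}

\begin{proof}
The upper bound is Lemma~\ref{lem:balls}.
For the algorithm, put $\tau:=s-1+1/\sqrt d$ and $c:=\min\{1/(88A),\,c_1/(45A)\}$.

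\case{1}{$s-1<44A/\sqrt d$}
Here $c\tau\leq c_1/\sqrt d$, and Theorem~\ref{thm:unit} packs the stream in the unit cube.

\case{2}{$s-1\geq 44A/\sqrt d$}
Here $\tau\leq 2(s-1)$, so $b:=(c\tau)^d$ satisfies $b^{1/d}\leq(s-1)/(44A)$.
Apply Lemma~\ref{lem:omega} to a cube $X$ of side $21A(1/\sqrt d+b^{1/d})$.
The set $X+Z$ lies in a cube of side
\[
1+\frac 1{\sqrt d}+21A\Bigl(\frac 1{\sqrt d}+b^{1/d}\Bigr)\leq 1+22A\Bigl(\frac 1{\sqrt d}+b^{1/d}\Bigr)\leq s.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:scottish}
There is an absolute constant $C$ such that for all $d\geq 2$ and $a,b>0$,
\[
\tfrac 13\bigl(a+b^{1/d}\bigr)\leq F_d(a,b)\leq a+Cb^{1/d},
\]
and the upper bound is attained online.
If $b^{1/d}\geq 10a/\sqrt d$, then $F_d(a,b)-a=\Theta(b^{1/d})$.
\end{corollary}

\begin{proof}
By scaling, we may assume $a=1$.
The upper bound is Theorem~\ref{thm:main} with $s=1+b^{1/d}/c$.
Comparing volumes gives $F_d(1,b)\geq b^{1/d}$, and Lemma~\ref{lem:disk} gives $F_d(1,b)\geq 1/\sqrt 2$.
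Together these imply the lower bound.
If $b^{1/d}\geq 10/\sqrt d$, then $s:=1+b^{1/d}/11$ satisfies $5(s-1+1/\sqrt d)<b^{1/d}$.
Hence $F_d(1,b)\geq s$ by Lemma~\ref{lem:balls}.
\end{proof}

\subsection{Minimizing the diameter}\label{sec:diameter}

Finally, suppose that no sack is given and that $a$ and $b$ are unknown.
The bodies may be placed anywhere in $\R^d$, and the cost is the diameter of their union.
Let $\OPT$ be the least cost of an offline packing.
In the plane, the diameter is within a constant factor of the perimeter of the bounding box, and a constant competitive ratio was observed in~\cite{AB}.
We get one constant for all dimensions by using a row of sacks of doubling sizes, modeled on the row of boxes in that paper.

\begin{theorem}\label{thm:diameter}
For every $d$, there is an online algorithm that packs any finite stream of convex bodies in $\R^d$ with diameter at most $8C_1\cdot\OPT$, where $C_1$ is the constant of Theorem~\ref{thm:anysack}.
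\end{theorem}

\begin{proof}
Let $a_j$ be the largest diameter and $b_j$ the total volume of the first $j$ bodies.
Put $\Lambda_j:=\max\{a_j,(b_j/\omega_d)^{1/d}\}$.
An optimal packing of all $n$ bodies lies in a ball of radius $\OPT$, so $\OPT\geq\Lambda_n$.

For $i\in\Z$, let $W_i$ be the ball of radius $C_12^i$ centered at $(3C_12^i,0,\dots,0)$.
These balls have disjoint interiors.
We send body $j$ to the ball $W_i$ for which $2^{i-1}<\Lambda_j\leq 2^i$.
The bodies sent to $W_i$ have diameter at most $2^i$ and total volume at most $\omega_d2^{id}=|W_i|/C_1^d$.
By Theorem~\ref{thm:anysack}, they can be packed there online.

Let $W_I$ be the last ball used.
Every $W_i$ with $i\leq I$ lies in the ball of radius $2C_12^I$ centered at $(2C_12^I,0,\dots,0)$.
The cost is therefore at most $4C_12^I<8C_1\Lambda_n\leq 8C_1\cdot\OPT$.
\end{proof}

\section{Further questions}

The best constant $C$ in Corollary~\ref{cor:scottish} is unknown.
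It is at least $1.5$, since equal balls cannot be packed with density above $2^{-(0.599+o(1))d}$~\cite{KL}.
It would be interesting to have a moderate explicit value, and to know whether online and offline packing need the same constant as $d$ grows.

A body of diameter $a$ may fit in a cube of side about $a/\sqrt d$.
For this reason, Corollary~\ref{cor:scottish} does not give a constant competitive ratio for minimizing the side of the bounding cube.
It would suffice to show that convex bodies which each fit in the unit cube, and have total volume at most $1$, can be packed online in a cube of side $O(1)$.
We do not know whether this is true even offline, because rotating a body into normal position may destroy its fit in the cube.

\begin{thebibliography}{99}

\bibitem{AABKKT}
Anders Aamand, Mikkel Abrahamsen, Simon Bartlmae, Arindam Khan, Linda Kleist, and Csaba~D. T\'oth.
Online geometric packing through online TSP scheduling.
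arXiv:2607.22179, 2026.

\bibitem{AABK}
Anders Aamand, Mikkel Abrahamsen, Lorenzo Beretta, and Linda Kleist.
Online sorting and translational packing of convex polygons.
In \emph{Symposium on Discrete Algorithms (SODA)}, 2023.

\bibitem{AB}
Mikkel Abrahamsen and Lorenzo Beretta.
Online packing to minimize area or perimeter.
arXiv:2101.09024, 2021.

\bibitem{ACPS}
Helmut Alt, Otfried Cheong, Ji-won Park, and Nadja Scharf.
Packing 2D disks into a 3D container.
In \emph{WALCOM 2019}, pages 369--380, 2019.

\bibitem{brubach}
Brian Brubach.
Improved bound for online square-into-square packing.
In \emph{WAOA 2014}, pages 47--58, 2014.

\bibitem{EvS}
Leah Epstein and Rob van Stee.
Optimal online algorithms for multidimensional packing problems.
\emph{SIAM Journal on Computing}, 35, 2005.

\bibitem{FH}
S\'andor~P. Fekete and Hella-Franziska Hoffmann.
Online square-into-square packing.
\emph{Algorithmica}, 77(3):867--901, 2017.

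\bibitem{groemer}
Helmut Groemer.
Covering and packing properties of bounded sequences of convex sets.
\emph{Mathematika}, 29:18--31, 1982.

\bibitem{JL}
Janusz Januszewski and Marek Lassak.
On-line packing sequences of cubes in the unit cube.
\emph{Geometriae Dedicata}, 67(3):285--293, 1997.

\bibitem{JZ}
Janusz Januszewski and {\L}ukasz Zielonka.
Online packing of $d$-dimensional boxes into the unit cube.
\emph{Periodica Mathematica Hungarica}, 81, 2020.

\bibitem{KL}
Grigory~A. Kabatiansky and Vladimir~I. Levenshtein.
Bounds for packings on a sphere and in space.
\emph{Problems of Information Transmission}, 14:1--17, 1978.

\bibitem{knowlton}
Kenneth~C. Knowlton.
A fast storage allocator.
\emph{Communications of the ACM}, 8(10), 1965.

\bibitem{kosinski}
Antoni Kosi\'nski.
A proof of an Auerbach--Banach--Mazur--Ulam theorem on convex bodies.
\emph{Colloquium Mathematicum}, 4:216--218, 1957.

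\bibitem{lassak}
Marek Lassak.
On-line potato-sack algorithm efficient for packing into small boxes.
\emph{Periodica Mathematica Hungarica}, 34:105--110, 1997.

\bibitem{lassakzhang}
Marek Lassak and Jixian Zhang.
An on-line potato-sack theorem.
\emph{Discrete \& Computational Geometry}, 6:1--7, 1991.

\bibitem{scottish}
R.~Daniel Mauldin, editor.
\emph{The Scottish Book}.
Birkh\"auser, second edition, 2015.

\bibitem{meirmoser}
Amram Meir and Leo Moser.
On packing of squares and cubes.
\emph{Journal of Combinatorial Theory}, 5:126--134, 1968.

\bibitem{milman}
Vitali~D. Milman.
In\'egalit\'e de Brunn--Minkowski inverse et applications \`a la th\'eorie locale des espaces norm\'es.
\emph{Comptes Rendus de l'Acad\'emie des Sciences, S\'erie I}, 302:25--28, 1986.

\bibitem{moonmoser}
John~W. Moon and Leo Moser.
Some packing and covering theorems.
\emph{Colloquium Mathematicum}, 17:103--110, 1967.

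\bibitem{pisier}
Gilles Pisier.
A new approach to several results of V.~Milman.
\emph{Journal f\"ur die reine und angewandte Mathematik}, 393:115--131, 1989.

\bibitem{pisierbook}
Gilles Pisier.
\emph{The Volume of Convex Bodies and Banach Space Geometry}.
Cambridge University Press, 1989.

\bibitem{rogers}
C.~Ambrose Rogers.
\emph{Packing and Covering}.
Cambridge University Press, 1964.

\bibitem{RS}
C.~Ambrose Rogers and Geoffrey~C. Shephard.
The difference body of a convex body.
\emph{Archiv der Mathematik}, 8:220--233, 1957.

\end{thebibliography}

\end{document}
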